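# Universality of the quantum Mpemba effect for operators in open systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the quantum Mpemba effect, the preparation that starts farther from stationarity arrives there first. Bagui and Agarwalla recently obtained this effect for operators by deleting slow Liouvillian modes from an observable, and exhibited it in three models. We prove that it occurs for every Markovian dynamics in dimension $d\ge3$ that relaxes to a full-rank steady state, provided fewer than $k_*$ modes are deleted. Here $k_*=3$ for $d=3$, $k_*=5$ for $d=4$, and $k_*=2d-2$ for $d\ge5$, and these thresholds are sharp. For $d\ge8$, deleting one mode increases the initial distance of some observable by a factor of at least $2/\sqrt3$, and this constant is optimal. As $d\to\infty$, the probability that a random observable shows the effect becomes an explicit function of the non-normality of the slow mode, and it is never below $28\%$.

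*Introduction.—* A system prepared far from equilibrium can overtake one prepared close to it [1]. For Markovian dynamics, this Mpemba effect is traced to the overlap of the initial condition with the slowest decay mode (SDM) [2,3]. The same mechanism operates in open quantum systems [4,5]. Recent work gives conditions for the effect in few-level systems [6] and observables that witness it [7]. These studies compare the relaxation of two states.

Bagui, Chatterjee and Agarwalla posed the question for operators and introduced a dressed distance that decreases under Heisenberg evolution [8]. Their unitary protocol generally shifts the stationary value of the operator. Bagui and Agarwalla [9] removed this drawback by subtracting the slow modes directly. They derived one sufficient and one necessary condition for the initial distance to grow. They found the effect numerically in three models and showed that it is absent for a thermal qubit. Their conditions test a given observable, and do not tell which dynamics admit the effect, how large it is, or how often it occurs.

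In this work we answer these three questions for arbitrary Liouvillians. We need neither detailed balance nor unitality, and the generator need not be diagonalizable. Proofs are given in the Supplemental Material.

*Recipe for bypassing slow modes.—* Consider a Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) generator $\mathcal L$ on a $d$-dimensional Hilbert space. We assume throughout that it relaxes to a unique steady state $\rho_{\rm ss}$ of full rank. Observables evolve with

$$\mathcal L^\dagger\mathcal O=i[H,\mathcal O]+\sum_a\gamma_a\Big(L_a^\dagger\mathcal OL_a-\tfrac12\{L_a^\dagger L_a,\mathcal O\}\Big)\tag{1}$$

and tend to $\mathcal O_{\rm ss}=\mathrm{Tr}(\rho_{\rm ss}\mathcal O)\,\mathbb I$.

Fix a rate $\Gamma>0$ that is not a decay rate of $\mathcal L$. Let $k\ge1$ count, with multiplicity, the nonzero eigenvalues with $\mathrm{Re}\,\lambda>-\Gamma$. The bypassed operator of Ref. [9] is

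$$\widetilde{\mathcal O}=\mathcal O-\sum_{i=1}^k\mathrm{Tr}(r_i\mathcal O)\,l_i ,\tag{2}$$

where $r_i$ and $l_i$ are biorthonormal right and left eigenoperators. At exceptional points we subtract the corresponding spectral projection. Since complex-conjugate modes are removed together, $\widetilde{\mathcal O}$ is Hermitian. It has the same stationary value as $\mathcal O$.

*Distance measure and sharp conditions for the operator Mpemba effect.—* The dressed distance [8] is the trace norm $\|A\|$ of

$$A=\sqrt{\rho_{\rm ss}}\,(\mathcal O-\mathcal O_{\rm ss})\sqrt{\rho_{\rm ss}} .\tag{3}$$

As $\mathcal O$ varies, $A$ covers the real space $\mathcal V$ of traceless Hermitian matrices. Equation (2) splits $A=B+C$ into a slow part $B=PA$ and a fast part $C=QA$, where $P$ and $Q=1-P$ are projectors, in general oblique. Their ranges give $\mathcal V=\mathcal B\oplus\mathcal C$ with $\dim\mathcal B=k$.

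If $B\ne0$, the distance of $\mathcal O$ decays more slowly than $e^{-\Gamma t}$, while that of $\widetilde{\mathcal O}$ decays faster. The genuine Mpemba effect therefore occurs exactly when

$$\Delta=\|C\|-\|A\|>0 .\tag{4}$$

For invertible $A$ and $C$, the bounds of Ref. [9] read

$$-\mathrm{Tr}(B\,\mathrm{sgn}A)\le\Delta\le-\mathrm{Tr}(B\,\mathrm{sgn}\,C).\tag{5}$$

Now vary the slow amplitude, $A=C+sB$ with $s>0$ and $B\neq0$. The function $\|C+sB\|$ is convex and unbounded, with initial slope $\mathrm{Tr}(B\,\mathrm{sgn}\,C)$. Hence

$$\Delta>0\iff \mathrm{Tr}(B\,\mathrm{sgn}\,C)<0\ \text{ and }\ s<s_*,\tag{6}$$

where $s_*$ is the unique positive solution of $\|C+sB\|=\|C\|$. The difficulty is to show that the slope cannot vanish for all slow directions. Define

$$k_*(3)=3,\qquad k_*(4)=5,\qquad k_*(d)=2d-2\quad(d\ge5).\tag{7}$$

**Result 1 (existence).** *Let $d\ge3$ and $1\le k<k_*(d)$. For every Liouvillian and almost every $C\in\mathcal C$, the matrix $C$ is invertible and $\mathrm{Tr}(B\,\mathrm{sgn}\,C)<0$ on an open half-space of $\mathcal B$. Conversely, for each $d\ge3$ there is a Liouvillian with $k=k_*(d)$ for which no observable shows the effect.*

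Below the threshold, almost every fast observable is thus the faster member of a genuine Mpemba pair. Only a qubit can escape the effect when one real mode or one complex pair is bypassed.

We measure the strength of the effect by the largest ratio of initial distances,

$$M=\max_{A\ne0}\frac{\|QA\|}{\|A\|}.\tag{8}$$

**Result 2 (strength).** *For every Liouvillian,*

$$M\ge\frac2{\sqrt3}\quad(k=1,\ d\ge8),\qquad M\ge\frac2{\sqrt3}-\frac{4k}{d-4}\quad(k\ge1,\ d\ge5).\tag{9}$$

*For each $d\ge8$, some Liouvillian attains the first bound.*

The first bound covers all systems of three or more qubits. Its proof constructs the observable explicitly.

To see how common the effect is, take $k=1$ and write $PA=\mathrm{Tr}(RA)B_1$. Here $B_1=\sqrt{\rho_{\rm ss}}\,l_1\sqrt{\rho_{\rm ss}}$, and $R$ is the traceless part of $\rho_{\rm ss}^{-1/2}r_1\rho_{\rm ss}^{-1/2}$. The number $K=\mathrm{Tr}R^2\,\mathrm{Tr}B_1^2\ge1$ is the Petermann factor [10] of the dressed mode. It equals one for a normal unital generator. We draw $A$ from the traceless Gaussian unitary ensemble. For unital dynamics this amounts to drawing $\mathcal O-\mathcal O_{\rm ss}$ from that ensemble.

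**Result 3 (abundance).** *As $d\to\infty$, uniformly over all Liouvillians with $k=1$,*

$$\mathrm{Prob}(\Delta>0)=\frac12+\frac1\pi\arctan\frac{4(K-2)}{\sqrt{9\pi^2K-64}}+o(1).\tag{10}$$

The limit increases from about $0.285$ at $K=1$ to $1$ as $K\to\infty$. The sufficient condition in Eq. (5) holds with limiting probability $\pi^{-1}\arccos[8/(3\pi\sqrt K)]$, which increases only from about $0.177$ to $1/2$.

Results 1 and 2 concern norms of projections, a subject with its own history. Arazy and Friedman classified the contractive projections on the full complex trace class [11]. Gleit and Lazar proved that hyperplane projections on real square matrices have trace-class operator norm above a universal constant $c>1$ [12]. Kobos recently extended their compactness method to other spaces and to fixed codimension, without explicit constants [13]. Those works do not treat $\mathcal V$, and they do not give Eqs. (7) or (9). The value $2/\sqrt3$ is known from the gap in the norms of idempotent Schur multipliers [14], and our test matrices are built on the extremal $2\times2$ case of that problem. The numbers in Eq. (7) also appear as the smallest codimensions of totally geodesic submanifolds of $SU(d)$ [15], though we do not use this. On the physical side, probabilities of the Mpemba effect in random classical models were studied in Ref. [3].

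*Example 1: Single qubit.—* For $d=2$ the trace norm on $\mathcal V$ is proportional to the Euclidean length of the Bloch vector. Therefore $M=1/\sin\theta$, where $\theta$ is the angle between $\mathcal B$ and $\mathcal C$. The effect is possible if and only if these spaces are not orthogonal. For the thermal qubit they consist of coherences and populations, which explains the absence found in Ref. [9].

For $H=\omega_0\sigma_z/2$ with jump operator $\sigma_x$ and $\gamma>\omega_0>0$, the two modes in the $xy$ plane point along $(\omega_0,\lambda_\pm)$, up to a reflection. Here $\lambda_\pm=-\gamma\pm\sqrt{\gamma^2-\omega_0^2}$. The third mode is $\sigma_z$. This gives $\cos\theta=\omega_0/\gamma$ and

$$M=\gamma\big/\sqrt{\gamma^2-\omega_0^2},\tag{11}$$

which diverges at the exceptional point.

*Example 2: Boundary-driven XX chain.—* Take the $N$-site chain of Ref. [9], with nonzero hopping and positive gain and loss rates at its ends. A steady state is unique and of full rank if the jump operators and $H-\frac i2\sum_a\gamma_aL_a^\dagger L_a$ generate all matrices [16]. Here that algebra contains $H$ and all operators on site 1. The part of $H$ that flips site 1 supplies $\sigma_\pm^{(2)}$, and iterating gives every site.

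For $N\ge3$, Result 1 then guarantees the effect whenever $1\le k\le2^{N+1}-3$, at all temperatures, biases and onsite energies. For $N=4$ this allows up to 29 bypassed modes, compared with the five removed numerically in Ref. [9].

*Example 3: Lattice with strong dephasing.—* In the single-particle rate equation used in Ref. [9], the SDM on $L\ge3$ sites has profile $c_n=\cos[\pi(2n-1)/2L]$. For the local density $\mathcal O=n_j$, the matrix $C$ is diagonal, with $LC_{nn}=\delta_{nj}-(1+2c_jc_n)/L$. The trace norm of a traceless Hermitian matrix is twice the sum of its positive eigenvalues, so

$$\Delta=\frac2{L^2}\Big[\sum_n\max(0,-1-2c_jc_n)-2c_j^2\Big].\tag{12}$$

As $L\to\infty$ at fixed $j/L$, the effect occurs in the two outer thirds of the lattice and is absent in the middle third. At an end site the ratio of initial distances tends to $2/3+\sqrt3/\pi\approx1.22$.

*Summary.—* We have shown that every relaxing Liouvillian with a full-rank steady state and $d\ge3$ supports a genuine operator Mpemba effect, up to a sharp threshold on the number of bypassed modes. For one mode we found the optimal universal strength when $d\ge8$, and the limiting fraction of observables that show the effect. We have not determined the optimal strength for $3\le d\le7$ or for $k\ge2$. A prescribed local observable need not show the effect, as Example 3 illustrates. Finding universal statements for local observables is a natural next step.

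# Supplemental Material

Sections I, II and IV use only that $P$ is a projector of rank $k$ on $\mathcal V$. Dimensions of matrix spaces are real dimensions, and orthogonality refers to the Hilbert–Schmidt product.

## I. Proof of Result 1

In this section we prove the existence statement; the converse is in Sec. III. Assume $d\ge3$ and $1\le k<k_*(d)$. In particular $k\le2d-3$.

**Step 1: $\mathcal C$ contains an invertible matrix.** Suppose it does not. Let $\mathcal N$ be the orthogonal complement of $\mathcal C$ among all Hermitian matrices. It has dimension $k+1$ and contains $\mathbb I$.

Choose $X_0\in\mathcal C$ of maximal rank and a unit vector $w_0\in\ker X_0$. The rank is constant on $\mathcal C$ near $X_0$, so the orthogonal projection $w(X)$ of $w_0$ onto $\ker X$ is smooth in $X$. Differentiating $Xw=0$ along $f\in\mathcal C$ gives

$$fw+X\partial_fw=0 .$$

Hence $\langle w|f|w\rangle=0$, so $|w\rangle\langle w|\in\mathcal N$ for all $X$ near $X_0$.

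At $X_0$ the vectors $\partial_fw$ are orthogonal to $w_0$, because $\langle w_0|w\rangle=\langle w|w\rangle$. Let $p$ be the real dimension of the space they form. The vectors $fw_0=-X_0\partial_fw$ then form a real subspace of $w_0^\perp$ of dimension at most $p$.

Consider the linear map that compresses elements of $\mathcal N$ to $w_0^\perp$.

- Its kernel contains $|w_0\rangle\langle w_0|$. It also contains $|w_0\rangle\langle\xi|+\mathrm{h.c.}$ whenever $\xi\perp w_0$ and $\mathrm{Re}\langle\xi|f|w_0\rangle=0$ for all $f$. So the kernel has dimension at least $2d-1-p$.
- Its image contains the identity and the compressed second derivatives of $|w\rangle\langle w|$, namely $|\partial_fw\rangle\langle\partial_{f'}w|+\mathrm{h.c.}$ If $p>0$, fix $f'$ with $\partial_{f'}w\neq0$. These matrices then span at least $p-1$ dimensions. They all have zero expectation in a unit vector orthogonal to $w_0$ and $\partial_{f'}w$, so the identity is not in their span. So the image has dimension at least $p$.

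Thus $k+1\ge2d-1$, a contradiction.

It follows that almost every $C\in\mathcal C$ is invertible. On the invertible matrices, $\mathrm{sgn}$ is real analytic. If Result 1 failed, there would therefore be a nonempty open set $\Omega\subset\mathcal C$ of invertible matrices with

$$\mathrm{Tr}(B\,\mathrm{sgn}X)=0\qquad\text{for all }B\in\mathcal B,\ X\in\Omega .\tag{S1}$$

We show that this is impossible.

**Step 2: differentiating Eq. (S1).** Choose $X\in\Omega$ for which the space $\mathcal B_0$ of elements of $\mathcal B$ commuting with $S=\mathrm{sgn}X$ has the smallest dimension. This dimension is then constant near $X$. Let $E_\pm$ be the eigenspaces of $S$, of complex dimensions $m,n\ge1$.

Let $\mathcal D\subset\mathcal V$ be the block-diagonal matrices, written $Y=Y_+\oplus(-Y_-)$. Let $\pi$ extract the upper right block. It maps $\mathcal V$ onto the space $\mathcal T$ of complex $m\times n$ matrices, which we give the inner product $\mathrm{Re\,Tr}\,Z^\dagger Z'$. Define

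$$\Lambda_YZ=Y_+Z+ZY_- .$$

The map $\Lambda_X$ is symmetric and positive definite. By first-order perturbation theory, the derivative of $\mathrm{sgn}$ at $X$ along $f$ is block off-diagonal, with block $2\Lambda_X^{-1}\pi f$. Differentiating Eq. (S1) gives

$$\pi\mathcal B\perp\Lambda_X^{-1}\pi\mathcal C .$$

Positivity implies $\mathcal T=\pi\mathcal B\oplus\pi\mathcal C$. Consequently $\mathcal D=\mathcal B_0\oplus\mathcal C_0$, where $\mathcal C_0=\mathcal C\cap\mathcal D$. With $j=\dim\pi\mathcal B$ we obtain

$$k=j+\dim\mathcal B_0,\qquad \mathcal Z:=(\pi\mathcal C)^\perp=\Lambda_X^{-1}\pi\mathcal B .\tag{S2}$$

The same argument applies at $X+Y$ for small $Y\in\mathcal C_0$, with the same $S$, $\pi$ and $\mathcal Z$. By linearity,

$$\Lambda_Y\mathcal Z\subset\pi\mathcal B\qquad\text{for all }Y\in\mathcal C_0 .\tag{S3}$$

**Step 3: a lower bound on $j$.** Suppose $0\ne B\in\mathcal B_0$. Since $\dim\mathcal B_0$ is locally constant, $B$ extends to a smooth $\mathcal B$-valued function that commutes with $\mathrm{sgn}X'$ for $X'\in\Omega$ near $X$. Differentiating the commutator gives $\Lambda_B\,\pi\delta S=2\pi\delta B$.

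Thus $\Lambda_B$ maps the codimension-$j$ space $\Lambda_X^{-1}\pi\mathcal C$ into the $j$-dimensional space $\pi\mathcal B$. Its real rank is therefore at most $2j$. That rank equals $2\nu$, where $\nu$ counts, with multiplicity, the pairs of unequal eigenvalues of $B$ with one taken from each block. Hence $j\ge\nu$.

Since $\mathrm{Tr}B=\mathrm{Tr}(BS)=0$, each block of $B$ is zero or has eigenvalues of both signs. This gives $\nu\ge2$. If $n=2$ and $m\ge3$, then $\nu\ge4$ when $B_-=0$, and $\nu\ge m$ otherwise. We conclude that

$$\mathcal B_0\ne0\ \Longrightarrow\ j\ge2,\ \text{ and }j\ge3\text{ if }n=2,\ m\ge3 .\tag{S4}$$

If $\mathcal B_0=0$, then $j=k$. In either case $\mathcal Z\ne0$.

**Step 4: counting dimensions.** For $0\ne Z\in\mathcal Z$, define $G_Z:\mathcal D\to\mathcal T$ by $G_ZY=\Lambda_YZ$. Equations (S2) and (S3) give

$$\mathrm{rank}\,G_Z\le\dim G_Z\mathcal C_0+\dim\mathcal B_0\le k .$$

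If $\mathrm{rank}\,G_Z=k$, then

$$G_Z\mathcal C_0=\pi\mathcal B,\qquad\ker G_Z\subset\mathcal C_0 .\tag{S5}$$

The formula for $G_Z$ annihilates $Y=\mathbb I$, so the trace constraint does not affect the rank. Let $Z$ have rank $r\le d/2$, and let $\Sigma$ be the diagonal matrix of its nonzero singular values. In singular-vector bases, the range of $G_Z$ consists of the matrices

$$\begin{pmatrix}a\Sigma+\Sigma a'&*\\ *&0\end{pmatrix},$$

with $a,a'$ Hermitian and the starred blocks arbitrary. The starred blocks contribute $2r(d-2r)$ dimensions. The corner contributes at least $r^2$. Equality requires $\Sigma a'\Sigma^{-1}$ to be Hermitian for every Hermitian $a'$, which forces $\Sigma\propto\mathbb I$. Therefore

$$k\ge\mathrm{rank}\,G_Z\ge r(2d-3r)=2d-3+(r-1)(2d-3r-3).\tag{S6}$$

For $d=3$ this contradicts $k\le2$. For $d\ge4$, comparison with $k<k_*(d)$ leaves only two possibilities for $Z$:

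- (a) $d=4$ or $6$, $m=n=r=d/2$, and $Z$ is a multiple of a unitary.
- (b) $d\ge5$, $r=1$, and $k=2d-3$.

In both cases $\mathrm{rank}\,G_Z=k\ge4$, so Eq. (S5) holds. Step 3 gives $j\ge2$. Hence $\mathcal Z\setminus\{0\}$ is connected, and all its elements are of the same type.

**Step 5: excluding (a).** Choose bases of $E_\pm$ in which $\mathbb I\in\mathcal Z$. By Eq. (S5), $\pi\mathcal B$ consists of matrices $Y_++Y_-$, which are Hermitian.

Take $Z\in\mathcal Z$ that is not a real multiple of $\mathbb I$. Both $Z$ and $\mathbb I+Z$ are multiples of unitaries, so $Z+Z^\dagger\propto\mathbb I$. Thus $\mathcal Z$ contains a nonzero anti-Hermitian $Z'$. Since $\Lambda_XZ'\in\pi\mathcal B$ is Hermitian, it is orthogonal to $Z'$. This contradicts $\Lambda_X>0$.

**Step 6: excluding (b).** Two rank-one matrices with nonparallel columns and nonparallel rows have a sum of rank two. So the elements of $\mathcal Z$ share a column direction or share a row direction. Replacing $\Omega$ by $-\Omega$ if needed, we may write

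$$\mathcal Z=\{|u\rangle\langle v|:v\in W\},$$

with a unit vector $u\in E_+$ and a real subspace $W\subset E_-$ of dimension $j$.

By the first part of Eq. (S5), $\langle u|T|v\rangle$ is real for all $T\in\pi\mathcal B$ and $v\in W$. Taking $T=\Lambda_X|u\rangle\langle v'|$ shows that the positive form $\langle v'|(\langle u|X_+|u\rangle+X_-)|v\rangle$ is real on $W$. A real basis of $W$ thus has a real, nonsingular Gram matrix. It is therefore independent over $\mathbb C$, and $j\le n$.

By the second part of Eq. (S5), $\mathcal C_0+\mathbb R\mathbb I$ contains all Hermitian matrices supported on $E_+\cap u^\perp$. It also contains those supported on $E_-\cap v^\perp$, for each nonzero $v\in W$.

The orthogonal complement of $\mathcal C_0$ in $\mathcal D$ has dimension $\dim\mathcal B_0$. By the previous paragraph, each of its elements $Y$ has

$$Y_+=|u\rangle\langle\xi|+\mathrm{h.c.},\qquad Y_-=|v\rangle\langle\zeta_v|+\mathrm{h.c.}\quad\text{for every nonzero }v\in W .$$

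The block $Y_+$ has $2m-1$ parameters, and $\mathrm{Tr}\,Y=0$ removes one parameter. If $Y_-\neq0$, it has rank at most two and its range contains $W$.

If $j\ge3$, then $Y_-=0$. Hence $k\le n+2m-2\le2d-5$, contradicting $k=2d-3$.

If $j=2$, write $Y_-=\sum y_{ab}|v_a\rangle\langle v_b|$ in a real basis $v_1,v_2$ of $W$. The conditions for $v=v_1,v_2,v_1+v_2$ give $y_{22}=y_{11}=\mathrm{Re}\,y_{12}=0$, leaving one parameter. Hence $2d-3=k\le2m+1$, which forces $n=2$ and $m\ge3$. But $\dim\mathcal B_0=k-2>0$, so Eq. (S4) gives $j\ge3$. This contradiction completes the proof. ∎

## II. Proof of the bounds in Eq. (9)

We use $\|QA\|\ge\mathrm{Tr}(YQA)$ for Hermitian $Y$ of operator norm at most one. Given an orthonormal basis, write $e_i=|i\rangle\langle i|$. For distinct indices $u,v,x,y$, define

$$|\psi\rangle=\frac{|u\rangle+\sqrt2|x\rangle}{\sqrt3},\qquad|\phi\rangle=\frac{|v\rangle+\sqrt2|y\rangle}{\sqrt3},\qquad Y_0=\frac1{\sqrt3}\begin{pmatrix}-1&\sqrt2\\ \sqrt2&1\end{pmatrix}.$$

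Let $A=|\psi\rangle\langle\psi|-|\phi\rangle\langle\phi|$. Let $Y$ equal $Y_0$ on $(u,x)$ and $-Y_0$ on $(v,y)$. On the remaining indices, $Y$ will be diagonal with entries in $[-1,1]$. Since $Y_0^2=\mathbb I$, this $Y$ is admissible, and

$$\|A\|=2,\qquad\mathrm{Tr}(YA)=\frac{10}{3\sqrt3}.\tag{S7}$$

**One mode, $d\ge8$.** Write $PA=\mathrm{Tr}(RA)B$, where $\mathrm{Tr}(RB)=1$. Work in an eigenbasis of $B=\mathrm{diag}(b_i)$, normalized so that $\|B\|=2$.

The matrix $B$ is a convex combination of the matrices $e_u-e_v$ with $b_u>0>b_v$, with weights $b_u|b_v|$. Hence one such pair has $R_{uu}-R_{vv}\ge1$. Fix this pair.

Among the other $d-2$ indices, take three with the smallest $|b_i|$. Two of them, $x$ and $y$, satisfy $b_xb_y\ge0$. Order them so that $R_{xx}\ge R_{yy}$. Choose the phases of $|x\rangle$ and $|y\rangle$ so that $\mathrm{Re}R_{ux}=\mathrm{Re}R_{vy}=0$. Then $\mathrm{Tr}(RA)\ge1/3$.

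Put $\mu=\max(|b_x|,|b_y|)$ and $\sigma=\sum_{i\ne u,v,x,y}|b_i|$. Our choice gives $\sigma\ge(d-5)\mu\ge3\mu$. Set the remaining entries of $Y$ to $-\mathrm{sgn}\,b_i$. Then

$$\begin{aligned}-\sqrt3\,\mathrm{Tr}(YB)&=b_u-b_v-b_x+b_y+\sqrt3\,\sigma\\&=2-\big(|b_x|+|b_y|+b_x-b_y\big)+(\sqrt3-1)\sigma\\&\ge2-2\mu+3(\sqrt3-1)\mu\ \ge\ 2 .\end{aligned}$$

With Eq. (S7), this gives $\|QA\|\ge10/(3\sqrt3)+2/(3\sqrt3)=4/\sqrt3$. Therefore $M\ge2/\sqrt3$.

**Several modes, $d\ge5$.** Diagonalize some $B\in\mathcal B$ with $\|B\|=2$. Changing its sign if needed, assume that $b_i\ge0$ for at least $d/2$ indices. Let $S=\mathrm{diag}(s_i)$, with $s_i=1$ if $b_i\ge0$ and $s_i=-1$ otherwise.

Draw $(u,v)$ with the weights above, so that $\mathbb E(e_u-e_v)=B$. Let $J=\{i\ne u:b_i\ge0\}$, of size $n\ge d/2-1$. Draw an ordered pair $x\ne y$ uniformly from $J$, and give $|x\rangle$ and $|y\rangle$ independent uniform phases.

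Set the remaining entries of $Y$ to $-s_i/\sqrt3$. With $h_{ux}=|u\rangle\langle x|+\mathrm{h.c.}$, we have

$$\begin{aligned}\sqrt3\,Y&=-S+2e_x+\sqrt2\,(h_{ux}-h_{vy}),\\3A&=e_u-e_v+2(e_x-e_y)+\sqrt2\,(h_{ux}-h_{vy}).\end{aligned}$$

Average over the phases, use the symmetry $x\leftrightarrow y$, and note that $\mathrm{Tr}(SPB)=2$. This gives

$$\begin{aligned}3\sqrt3\,\mathbb E\,\mathrm{Tr}(YPA)={}&-2+2\,\mathbb E\,\mathrm{Tr}[e_xP(e_u-e_v)]+2\,\mathbb E\,\mathrm{Tr}[(e_x-e_y)P(e_x-e_y)]\\&+2\,\mathbb E\,\mathrm{Tr}(h_{ux}Ph_{ux})+2\,\mathbb E\,\mathrm{Tr}(h_{vy}Ph_{vy}).\end{aligned}\tag{S8}$$

We bound the four averages at fixed $(u,v)$. The first is $-n^{-1}\sum_{x\in J}[Q(e_u-e_v)]_{xx}$. It is at most $M/n$, because $Q(e_u-e_v)$ is traceless with norm at most $2M$.

In the other three, the random matrix has squared Hilbert–Schmidt norm $2$ and isotropic covariance on a subspace of $\mathcal V$. These subspaces are the traceless diagonal matrices on $J$, the off-diagonal block $(u,J)$, and the off-diagonal block $(v,J)$. Their dimensions are $n-1$, $2n$ and $2n$. Each average is $2\,\mathrm{tr}(\Pi P\Pi)$ divided by that dimension, where $\Pi$ is the orthogonal projector onto the subspace.

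Each $\Pi$ contracts the trace norm on $\mathcal V$. For an off-diagonal block, $\Pi$ is a compression followed by a map $Z\mapsto(Z-UZU)/2$ with $U$ a reflection. For the diagonal subspace,

$$\|\Pi Z\|\le\sum_{i\in J}|Z_{ii}|+\Big|\sum_{i\in J}Z_{ii}\Big|\le\sum_i|Z_{ii}|\le\|Z\|,$$

where we used $\mathrm{Tr}Z=0$. Thus $\Pi P\Pi$ has rank at most $k$ and spectral radius at most $1+M$. Its trace is at most $k(1+M)$.

Inserting these bounds in Eq. (S8) and using $2M\ge\mathbb E\,\mathrm{Tr}(YQA)$, we find

$$M\ge\frac2{\sqrt3}-\frac{M+4k(1+M)}{3\sqrt3\,(n-1)} .$$

If $M\le2/\sqrt3$, the last term is at most $2k/(n-1)\le4k/(d-4)$. Otherwise there is nothing to prove. ∎

## III. Liouvillians that attain the bounds

Let $P$ be an orthogonal projector on $\mathcal V$, extended linearly to all matrices by $P\mathbb I=0$. Define

$$\Phi(\rho)=\mathbb I\,\mathrm{Tr}\rho/d+\eta P\rho .$$

For small $\eta>0$ the Choi matrix of $\Phi$ is a small Hermitian perturbation of $\mathbb I/d$, so $\Phi$ is a quantum channel. Hence $\mathcal L=\Phi-1$ is a self-adjoint GKSL generator with steady state $\mathbb I/d$. Its decay rate is $1-\eta$ on the range of $P$ and $1$ on the rest of $\mathcal V$. Every orthogonal projector therefore arises from bypassing the slowest modes of a Liouvillian.

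**The threshold in Result 1.** Take $Q=(1+\tau)/2$, where $\tau$ is one of the following involutions:

| $d$ | $\tau(A)$ | $k$ |
|---|---|---|
| $3$ | $A^T$ | $3$ |
| $4$ | $-(\sigma_y\otimes\mathbb I)A^T(\sigma_y\otimes\mathbb I)$ | $5$ |
| $\ge5$ | $(\mathbb I-2e_1)A(\mathbb I-2e_1)$ | $2d-2$ |

For $d=3$, the space $\mathcal B$ consists of the imaginary antisymmetric matrices. For $d=4$, it is spanned by $\mathbb I\otimes\sigma_x$, $\mathbb I\otimes\sigma_z$ and the three matrices $\sigma_a\otimes\sigma_y$. For $d\ge5$, it consists of the off-diagonal entries in the first row and column.

Each $\tau$ preserves the trace norm and the Hilbert–Schmidt norm. So $Q$ is orthogonal, and $\|QA\|\le\|A\|$ for every $A$.

**The constant in Result 2.** Take $PA=\frac12(A_{11}-A_{22})(e_1-e_2)$. By convexity it suffices to bound $\|QA\|$ for $A=|\psi\rangle\langle\psi|-|\phi\rangle\langle\phi|$ with orthonormal $\psi$ and $\phi$.

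Exchanging them if needed, let $z=(A_{11}-A_{22})/2\ge0$. Put $p=|\psi_1|^2$ and $q=|\phi_2|^2$, so that $p+q\ge2z$. Then

$$\begin{aligned}\|QA\|&\le\big\||\psi\rangle\langle\psi|-ze_1\big\|+\big\||\phi\rangle\langle\phi|-ze_2\big\|\\&=\sqrt{(1+z)^2-4zp}+\sqrt{(1+z)^2-4zq}\\&\le2\sqrt{1+2z-3z^2}\le4/\sqrt3 .\end{aligned}$$

Hence $M\le2/\sqrt3$, and Sec. II gives equality for $d\ge8$. ∎

## IV. Proof of Result 3

Let $A$ be a standard Gaussian vector in $\mathcal V$. The spectral distribution of $A/\sqrt d$ converges to the semicircle law $\mu$ on $[-2,2]$. Put $c=\int|x|\,d\mu=8/(3\pi)$.

Normalize $\mathrm{Tr}R^2=1$, and set $b=\sqrt K$ and $e=B_1/b$. Then $\mathrm{Tr}\,e^2=1$ and $\mathrm{Tr}(Re)=1/b$. Define

$$g=\mathrm{Tr}(RA),\qquad w(A)=\sqrt d\,\mathrm{Tr}(e\,\mathrm{sgn}A),$$

$$F(t)=\sqrt d\,\big(\|A-te\|-\|A\|\big)=-\int_0^tw(A-se)\,ds .$$

The function $F$ is convex, $F(0)=0$, and $\sqrt d\,\Delta=F(bg)$. To prove uniform convergence it suffices to treat sequences of Liouvillians with $b\to b_\infty\in[1,\infty]$.

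**Smoothing the sign.** Fix $\epsilon>0$. Choose a smooth, odd, compactly supported $q$ with $\int(\mathrm{sgn}-q)^2d\mu\le\epsilon^2$. Let $w_q=\sqrt d\,\mathrm{Tr}[e\,q(A/\sqrt d)]$ and $c_q=\int xq\,d\mu$. Then $|c_q-c|\le\epsilon$.

The law of $A$ is unitarily invariant, and every invariant bilinear form on $\mathcal V$ is a multiple of the trace form. Hence, for $e,e'\in\mathcal V$ and real functions $f,f'$,

$$\mathbb E\big[\mathrm{Tr}(ef(A))\,\mathrm{Tr}(e'f'(A))\big]=\frac{\mathrm{Tr}(ee')}{d^2-1}\,\mathbb E\,\mathrm{Tr}\big[f(A)_0f'(A)_0\big],$$

where the subscript denotes the traceless part. Invariance also gives $\mathbb Ew_q=0$. The semicircle law now yields

$$\begin{gathered}\mathbb E(w-w_q)^2\le\epsilon^2+o(1),\qquad\mathbb Ew_q^2\to\int q^2d\mu,\\ \mathbb E(gw_q)\to c_q/b_\infty,\qquad\mathbb E[\mathrm{Tr}(eA)w_q]\to c_q .\end{gathered}\tag{S9}$$

Write $q(x)=\int\hat q(\tau)e^{i\tau x}d\tau$ and differentiate the exponential by Duhamel's formula. In the Euclidean structure of $\mathcal V$, this gives

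$$|\nabla w_q|\le\int|\tau\hat q|\,d\tau,\qquad\|\nabla^2w_q\|_{\rm op}\le d^{-1/2}\int|\tau^2\hat q|\,d\tau .\tag{S10}$$

**Gaussian limit.** We use the second-order Poincaré inequality [17]. Let $V$ be a $C^2$ function of a standard Gaussian vector, with finite fourth moment and variance $\sigma^2>0$. Its total variation distance from the normal law with the same mean and variance is at most

$$2\sqrt5\,\sigma^{-2}\,(\mathbb E|\nabla V|^4)^{1/4}\,(\mathbb E\|\nabla^2V\|_{\rm op}^4)^{1/4}.$$

By Eq. (S10), every linear combination of $g$ and $w_q$ is asymptotically normal. Letting $\epsilon\to0$ in Eq. (S9), we find that $(g,w)$ converges to a centered Gaussian pair with unit variances and correlation $c/b_\infty$.

**Quadratic approximation of $F$.** Gaussian integration by parts and Eq. (S9) give $\mathbb E\,\partial_ew_q\to c_q$. The Gaussian Poincaré inequality and Eq. (S10) give $\mathrm{Var}(\partial_ew_q)=O(1/d)$. By Taylor's theorem,

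$$\mathbb E\,|w_q(A-se)-w_q(A)+c_qs|\to0,$$

uniformly for bounded $s$.

The density of $A-se$ relative to that of $A$ has second moment $e^{s^2}$. The Cauchy–Schwarz inequality therefore bounds $\mathbb E|(w-w_q)(A-se)|$ by $e^{s^2/2}(\epsilon+o(1))$. Combining these estimates, integrating over $s$, and letting $\epsilon\to0$, we obtain

$$F(t)+tw\to ct^2/2\qquad\text{in probability, for each }t .\tag{S11}$$

The left side is convex in $t$. Convex random functions that converge pointwise in probability to a deterministic function converge uniformly on compact sets in probability [18]. So Eq. (S11) holds uniformly for bounded $t$.

**The probability.** If $b_\infty<\infty$, we may substitute $t=bg$ to get

$$\sqrt d\,\Delta=\tfrac12cb^2g^2-bgw+o_{\rm P}(1).$$

In the limit, $w=(c/b_\infty)g+\sqrt{1-c^2/b_\infty^2}\,\xi$, with $\xi$ standard normal and independent of $g$. The limiting law of $\sqrt d\,\Delta$ has no atom at zero. The event $\Delta>0$ becomes

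$$\frac\xi g<\frac{c\,(b_\infty^2-2)}{2\sqrt{b_\infty^2-c^2}} .$$

Since $\xi/g$ has the standard Cauchy distribution, this gives Eq. (10).

If $b_\infty=\infty$, fix $T>0$. By Eq. (S11), the probability that both $F(T)$ and $F(-T)$ are positive tends to $\mathrm{Prob}(|\xi|<cT/2)$. On this event, convexity gives $F(t)>0$ for all $|t|\ge T$. Moreover $|bg|\ge T$ with probability tending to one. Letting $T\to\infty$ gives $\mathrm{Prob}(\Delta>0)\to1$, in agreement with Eq. (10).

Finally, the sufficient condition in Eq. (5) is the event $gw<0$. For a centered Gaussian pair with correlation $c/b_\infty$, its probability is $\pi^{-1}\arccos(c/b_\infty)$, as stated in the main text. ∎
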